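\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
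\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Multiplicities for the symmetric pair $(GL(V),O(V))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Gourevitch proved that the symmetric pair $(GL(V),O(V))$ is regular over every local field of characteristic zero, and concluded that over $\C$ its multiplicities are at most one.

We prove the optimal form of this conclusion over all non-archimedean local fields of odd residual characteristic: the maximal multiplicity of an irreducible representation is the number of open orbits of $O(V)$ on the flag variety. We also compute the multiplicity of every generic representation. This gives, for generic representations, the criterion for distinction predicted by Jacquet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{AG1} Aizenbud and Gourevitch proved regularity of five families of symmetric pairs over local fields of characteristic zero. The first of them is $(GL(V),O(V))$, where $V$ is a quadratic space. Over $\C$ they deduced that $\dim\Hom_{O(V)}(\pi,\C)\le 1$ for every irreducible admissible representation $\pi$. Over a non-archimedean field this inequality fails, and regularity does not provide a substitute.

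In this paper we find the optimal substitute. Let $N(V)$ be the number of open orbits of $O(V)$ on the variety of complete flags in $V$. Over $\C$ this number is $1$. We show that over any non-archimedean local field $F$ of odd residual characteristic
$$\max_\pi\ \dim\Hom_{O(V)}(\pi,\C)=N(V)=2^{2n-3}+(2-a)2^{n-2}.$$
Here $\pi$ runs over all irreducible smooth representations of $GL(V)$, $n=\dim V$, and $a$ is the dimension of the anisotropic kernel of $V$. The field $F$ may have positive characteristic.

The bound follows from an exact formula for the multiplicities of all standard modules, and in particular of all generic representations. The main case is that of a generalized Steinberg representation $\St_k(\rho)$, where $\rho$ is a cuspidal representation of $GL_d(F)$ on which $-1$ acts trivially. The theory of types attaches to $\rho$ a field extension $K/F$ of degree $d$, and we prove that
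$$\dim\Hom_{O(V)}(\St_k(\rho),\C)=\sum_W\binom{i(W)+2}{2}.$$
The sum is over the classes of $k$-dimensional quadratic spaces over $K$ whose transfer to $F$ is $V$, and $i(W)$ is the Witt index.

Over $\C$, the results of \cite{AG1} were recently extended to all connected symmetric pairs in \cite{LXY} and \cite{Ge}. Over other fields, Carmeli \cite{Car} studied which of the pairs of \cite{AG1} are Gelfand pairs. For real quasi-split groups, the number of open orbits was proposed as a bound in \cite{AG2}. For non-archimedean symmetric pairs the multiplicities are finite by \cite{Del}, and uniform bounds, not claimed to be sharp, are given in \cite{Dag}.

For the pair $(GL(V),O(V))$ in odd residual characteristic, the multiplicities of cuspidal representations were computed by Hakim and Lansky \cite{HL} and Hakim \cite{Hak} in tame cases, and by Zou \cite{Zou} in general. The Steinberg representation was treated by Wang and Zou \cite{WZ}. These are the cases $k=1$ and $d=1$ of the formula above. For the pair $(GL(V),U(V))$, the multiplicities of generic representations are known from \cite{FLO} and \cite{BP}.

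Following a strategy advocated by Prasad \cite{Pra}, we show that higher homology vanishes and compute the Euler characteristic. For the second step we use the functions supported on integral forms. They give a finitely generated graded module over the positive part of an affine Hecke algebra, and the Euler characteristic can be read off from its graded character.

In residual characteristic $2$ our results are partial. There we reduce the problem to discrete series, and we prove the sharp bound only for subquotients of principal series. We do not treat the other families of \cite{AG1}.

\subsection{Structure of the paper}$ $\\
In section \ref{Prel} we fix notation and recall facts on quadratic spaces, representations of $GL_n(F)$ and their homology.

In section \ref{Main} we state the main results and derive them from the later sections.

In section \ref{SecInd} we study the homology of induced representations and prove that discrete series have no higher homology.

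In section \ref{SecTypes} we describe the restriction of a simple type to the orthogonal groups.

In section \ref{SecEuler} we compute the Euler characteristics.

\section{Preliminaries and notations}\label{Prel}
\begin{itemize}
\item We fix a non-archimedean local field $F$ of characteristic different from $2$, with residual characteristic $p$. The assumption $p\ne2$ is stated wherever it is used.
\item Representations are smooth and complex. Cuspidal representations are irreducible. We write $\widetilde\pi$ for the contragredient and $\omega_\pi$ for the central character.
\item We denote $G_n:=GL_n(F)$ and $\nu:=|\det|$, and write $\times$ for normalized parabolic induction.
\item The stabilizer of a point $x$ in a group $A$ is denoted by $A_x$.
\end{itemize}

\subsection{Quadratic spaces}
\begin{notation}
Let $\mathcal Q$ be the monoid of isometry classes of non-degenerate quadratic spaces over $F$, including the zero space. We work in the algebra $\Q[\mathcal Q]$, where $[V][W]=[V\oplus W]$, and compare its elements coefficientwise. We write $\HH$ for the hyperbolic plane and $i(V)$ for the Witt index. Put
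$$\bd:=\sum_{c\in F^\times/F^{\times2}}[\langle c\rangle],\qquad \bd^n=:\sum_{\dim V=n}N(V)[V].$$
\end{notation}
Thus $N(V)$ counts the diagonalizations of $V$ up to squares. It is the number of open $O(V)$-orbits on the complete flags in $V$.

Let $K/F$ be a finite extension and $\ell:K\to F$ a non-zero linear functional. Composition with $\ell$ turns a quadratic space $W$ over $K$ into a quadratic space $\ell_*W$ over $F$, called its transfer. Transfer respects orthogonal sums and sends hyperbolic spaces to hyperbolic spaces. Changing $\ell$ amounts to scaling $W$.

\begin{lemma}\label{Forms}
Suppose that $p\ne2$.\\
(i) If $\dim V=n\ge1$ and $a=n-2i(V)$ then $N(V)=2^{2n-3}+(2-a)2^{n-2}$.\\
(ii) Denote $h=[\HH]$. Then
$$\frac1{1-ht^2}\exp\Big(\bd\sum_{j\ge0}\frac{h^jt^{2j+1}}{2j+1}\Big)=\sum_V\binom{i(V)+2}2[V]\,t^{\dim V}.$$
\end{lemma}
\begin{proof}
Let $\varpi$ be a uniformizer. There are exactly two unimodular forms in each positive dimension, and they have different determinants. By Springer's theorem, the anisotropic spaces are exactly the spaces $A_0\oplus\varpi A_1$ with $A_0,A_1$ unimodular and anisotropic, and $A_0,A_1$ are unique. Write $\bd=s_0+s_1$, where $s_0$ is the sum of the two unimodular classes. For $j\ge1$, the element $s_0^j$ is $2^{j-1}$ times the sum of the two unimodular classes of dimension $j$. The same holds for $s_1^j$ after scaling by $\varpi$.

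(i) Let $A_0\oplus\varpi A_1$ be the anisotropic kernel of $V$ and let $a_i=\dim A_i\le 2$. The coefficient of $[V]$ in $s_0^js_1^{n-j}$ vanishes unless $j\equiv a_0 \bmod 2$. In that case it equals $2^{n-2}$ if $0<j<n$, it equals $2^{n-2}(2-a_0)$ if $j=0$, and it equals $2^{n-2}(2-a_1)$ if $j=n$. The binomial formula gives $N(V)=2^{n-2}\big(2^{n-1}+(1-a_0)+(1-a_1)\big)$.

(ii) Let $n_0$ be the class of the unimodular anisotropic plane and $n_1$ its multiple by $\varpi$. Then $s_i^2=2n_i+2h$ and $s_in_i=s_ih$. Hence $f_i:=(1+s_it+n_it^2)/(1-ht^2)$ satisfies $(1-ht^2)f_i'=s_if_i$. Therefore the left-hand side equals
$$\frac{f_0f_1}{1-ht^2}=(1-ht^2)^{-3}\sum_{A\text{ anisotropic}}[A]\,t^{\dim A}.$$
Now apply the Witt decomposition.
\end{proof}

\subsection{Representations of $G_n$}$ $\\
The facts in this subsection can be found in \cite{BZ} and \cite[\S\S2, 9]{Zel}. By the theorem of Gelfand and Kazhdan, if $\pi$ is irreducible then $g\mapsto\pi({}^tg^{-1})$ is isomorphic to $\widetilde\pi$.

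Let $\rho$ be cuspidal. The product $\rho\times\rho\nu\times\dots\times\rho\nu^{k-1}$ has a unique irreducible quotient $\St_k(\rho)$ and a unique irreducible subrepresentation $Z_k(\rho)$. We call $\rho\nu^{k-1}$ the \textbf{top} of $\St_k(\rho)$. A non-zero Jacquet module of $\St_k(\rho)$ with respect to a standard parabolic subgroup is irreducible, and the top belongs to the cuspidal support of its first factor.

The irreducible subquotients of the product above correspond to the orientations of a path with $k$ vertices. Changing the orientation one edge at a time gives subquotients $L_0=\St_k(\rho),L_1,\dots,L_{k-1}=Z_k(\rho)$ and exact sequences
\begin{equation}\label{Hook}
0\to L_{j-1}\to\St_{k-j}(\rho\nu^j)\times Z_j(\rho)\to L_j\to0,\qquad 1\le j\le k-1.
\end{equation}

\begin{definition}
The exponent of a cuspidal $\rho$ is the real number $e$ such that $\rho\nu^{-e}$ is unitary. A \textbf{standard module} is a product $\St_{k_1}(\rho_1)\times\dots\times\St_{k_s}(\rho_s)$ in which the exponents of the tops do not increase.
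\end{definition}
Up to isomorphism these are the usual standard modules. Every irreducible representation is a quotient of one of them, and the generic irreducible representations are exactly the irreducible standard modules.

\subsection{Multiplicities and homology}$ $\\
We denote by $H_i(A,\cdot)$ the left derived functors of the coinvariants of an $l$-group $A$. The dual of $H_i(A,\pi)$ is $\Ext^i_A(\pi,\C)$. For reductive $A$ these spaces vanish when $i$ exceeds the split rank. We will use Shapiro's lemma, the K\"unneth formula, and the exactness of coinvariants for unipotent groups. For these facts and the next one see \cite[Chapter X]{BW}, \cite{BD} and \cite{Pra}.

\begin{proposition}\label{GLExt}
Let $\tau,\tau'$ be irreducible representations of $G_n$, where $n\ge1$. The space $H_*(G_n,\tau\otimes\widetilde{\tau'})$ is finite dimensional and has Euler characteristic zero. It vanishes unless $\tau$ and $\tau'$ have the same cuspidal support. If $\tau$ is cuspidal, it vanishes in degrees greater than $1$.
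\end{proposition}

\begin{notation}
For a representation $\pi$ of $G_n$ of finite length put
$$m(\pi):=\sum_{\dim V=n}\dim\Hom_{O(V)}(\pi,\C)\,[V],\qquad
\ep(\pi):=\sum_{\dim V=n}\sum_i(-1)^i\dim H_i(O(V),\pi)\,[V].$$
\end{notation}
The dimensions are finite, see Corollary \ref{IndCor} below. Neither element changes under twists by powers of $\nu$. The map $\ep$ extends additively to the Grothendieck ring $\mathcal R$ of representations of finite length of all the groups $G_n$, whose product is $\times$.

\section{Main Results}\label{Main}
\setcounter{lemma}{0}
In this section we state our theorems and reduce them to the results of sections \ref{SecInd}--\ref{SecEuler}.

\begin{theorem}\label{MainStd}
Let $\pi=\delta_1\times\dots\times\delta_s$ be a standard module, where $\delta_j=\St_{k_j}(\rho_j)$. Then $m(\pi)=m(\delta_1)\cdots m(\delta_s)$, and $\Ext^i_{O(V)}(\pi,\C)=0$ for all $V$ and all $i>0$.
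\end{theorem}
\begin{proof}
Combine Corollary \ref{IndCor}(iii) and Theorem \ref{Vanish} below.
\end{proof}

\begin{notation}\label{FieldK}
Let $\rho$ be a cuspidal representation of $G_d$. Choose a maximal simple type in $\rho$ and let $E=F[\beta]$ be the field of its simple stratum (see subsection \ref{Types}). If $\rho$ has depth zero then $E=F$. Let $K$ be the unramified extension of $E$ with $[K:F]=d$, and fix a non-zero functional $\ell:K\to F$. Denote
$$h:=[\HH]^d,\qquad \ba:=\begin{cases}\sum_{c\in K^\times/K^{\times2}}[\ell_*\langle c\rangle]&\text{if }\omega_\rho(-1)=1,\\ 0&\text{if }\omega_\rho(-1)=-1.\end{cases}$$
Define $P_k\in\mathcal R$ by Newton's identity
$$1+\sum_{k\ge1}\St_k(\rho)\,t^k=\exp\sum_{k\ge1}(-1)^{k-1}P_k\frac{t^k}k.$$
\end{notation}

\begin{theorem}\label{MainDisc}
Suppose that $p\ne2$ and let $\rho$ be a cuspidal representation of $G_d$.\\
(i) If $\omega_\rho(-1)=1$ then
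$$m(\St_k(\rho))=\sum_W\binom{i(W)+2}2[\ell_*W],$$
where $W$ runs over the classes of $k$-dimensional quadratic spaces over $K$.\\
(ii) If $\omega_\rho(-1)=-1$ then $m(\St_k(\rho))$ equals $[\HH]^{dk/2}$ for even $k$ and vanishes for odd $k$.
\end{theorem}
\begin{proof}
Denote $m_k:=m(\St_k(\rho))$ and $m_0:=1$. By Theorem \ref{Vanish} below, $m_k=\ep(\St_k(\rho))$. By Corollary \ref{IndCor}(ii), $\ep$ is a ring homomorphism. By Theorem \ref{Power}, $\ep(P_k)$ equals $\ba h^{(k-1)/2}$ for odd $k$ and $-2h^{k/2}$ for even $k$. Hence
\begin{equation}\label{GenFun}
\sum_{k\ge0}m_kt^k=\frac1{1-ht^2}\exp\Big(\ba\sum_{j\ge0}\frac{h^jt^{2j+1}}{2j+1}\Big).
\end{equation}
This gives (ii). For (i), apply $\ell_*$ to Lemma \ref{Forms}(ii) over the field $K$.
\end{proof}

\begin{corollary}
Suppose that $p\ne2$. Let $\pi=\delta_1\times\dots\times\delta_s$ be a generic irreducible representation, where $\delta_j=\St_{k_j}(\rho_j)$. Then $\Hom_{O(V)}(\pi,\C)\ne0$ for some $V$ if and only if $\omega_{\delta_j}(-1)=1$ for all $j$. In this case
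$$\sum_V\dim\Hom_{O(V)}(\pi,\C)=\prod_{j\,:\ \omega_{\rho_j}(-1)=1}(k_j+1)^2.$$
\end{corollary}
\begin{proof}
We have $\omega_{\delta_j}(-1)=\omega_{\rho_j}(-1)^{k_j}$. Substitute $1$ for every class $[V]$. If $\omega_\rho(-1)=1$ then $\ba$ becomes $4$, and \eqref{GenFun} becomes $(1+t)/(1-t)^3=\sum(k+1)^2t^k$. Now use Theorems \ref{MainStd} and \ref{MainDisc}(ii).
\end{proof}
For tempered $\pi$, the condition on the $\delta_j$ describes the image of the metaplectic correspondence of \cite{FK} for the double cover. The relation between this image and orthogonal periods was predicted by Jacquet \cite{Jac}.

\begin{theorem}\label{MainBound}
Suppose that $p\ne2$ and let $V$ be a quadratic space over $F$. Every irreducible representation $\pi$ of $GL(V)$ satisfies
$$\dim\Hom_{O(V)}(\pi,\C)\le N(V).$$
Equality holds for every irreducible unramified principal series.
\end{theorem}
\begin{proof}
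An unramified character $\mu$ of $G_1$ has $m(\mu)=\bd$, so the equality follows from Theorem \ref{MainStd}. Since $\pi$ is a quotient of a standard module, the same theorem reduces the inequality to the claim that $m_k\le\bd^{dk}$, where $m_k=m(\St_k(\rho))$ and $\rho$ is a cuspidal representation of $G_d$.

Consider first $m_1=\ba$, which is zero or a sum of four classes. For $d=1$ the claim is clear. For $d\ge3$, all spaces $V'$ of dimension $d$ have $N(V')\ge6$ by Lemma \ref{Forms}(i). For $d=2$ they have $N(V')\ge2$. In this case the determinant of $\ell_*\langle c\rangle$ is a fixed multiple of the norm of $c$, and the norms from $K$ fill two square classes. So no class occurs in $\ba$ more than twice. Thus $m_1\le\bd^d$ in all cases.

Differentiating \eqref{GenFun} gives
$$m_{k+1}=\frac{m_1m_k}{k+1}+hm_{k-1},\qquad k\ge1.$$
Since $\HH\cong\langle c,-c\rangle$ for all $c$, we have $4h\le\bd^{2d}$. By induction, $m_{k+1}\le(\frac12+\frac14)\bd^{d(k+1)}$.
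\end{proof}

\begin{theorem}
If $p=2$, the statement of Theorem \ref{MainBound} holds for the irreducible subquotients of representations induced from characters of a Borel subgroup.
\end{theorem}
\begin{proof}
This follows in the same way from Theorem \ref{MainStd} and Proposition \ref{Chars} below.
\end{proof}

\section{Homology of induced representations}\label{SecInd}
In this section $p$ is arbitrary.

\subsection{The geometric lemma}$ $\\
We need a homological form of the geometric lemma for symmetric pairs, cf. \cite{BD,Off}. Let $\pi_i$ be representations of $G_{n_i}$ of finite length, $1\le i\le s$, and let $V$ have dimension $\sum n_i$.

Consider a flag $V_1\subset\dots\subset V_s=V$ with quotients of dimensions $n_i$. A triangular change of basis makes the Gram matrix monomial. So there is a decomposition $V=\bigoplus_{i,j}V_{ij}$ with $V_i=\bigoplus_{i'\le i}\bigoplus_jV_{i'j}$, in which $V_{ij}$ is dual to $V_{ji}$ and orthogonal to all other summands. The $O(V)$-orbits of flags are classified by the symmetric matrix $n_{ij}:=\dim V_{ij}$ and the classes of the spaces $V_{ii}$. The open orbits are those with a diagonal matrix.

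\begin{lemma}\label{Geom}
The restriction of $\pi_1\times\dots\times\pi_s$ to $O(V)$ has a filtration indexed by these orbits. The homology of the piece attached to an orbit is obtained, by finitely many long exact sequences, from the spaces
\begin{equation}\label{Piece}
\bigotimes_iH_*(O(V_{ii}),\tau_{ii})\otimes\bigotimes_{i<j}H_*(G_{n_{ij}},\nu\tau_{ij}\otimes\widetilde{\tau_{ji}}).
\end{equation}
Here $\tau_{is}\otimes\dots\otimes\tau_{i1}$ runs over the composition factors of the normalized Jacquet module of $\pi_i$ of type $(n_{is},\dots,n_{i1})$.
\end{lemma}
\begin{proof}
Let $P$ be the stabilizer of the flag, $\mathfrak n$ its nilradical and $M$ its Levi quotient. Let $\theta$ be the involution that defines $O(V)$, and let $Q=P\cap O(V)$. By Shapiro's lemma, the homology of the piece is $H_*(Q,(\bigotimes\pi_i)\delta_P^{1/2}\delta_Q^{-1})$, where $\delta$ denotes the modulus character.

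The Lie algebra of $P\cap\theta(P)$ is the sum of the spaces $\Hom(V_{ij},V_{i'j'})$ with $i'\le i$ and $j'\ge j$. The involution $\theta$ sends such a space to $\Hom(V_{j'i'},V_{ji})$. Let $\mathfrak u$ be the sum of the spaces with $i'=i$ and $j'>j$. The nilradical of $P\cap\theta(P)$ is $\mathfrak u\oplus\theta\mathfrak u\oplus\mathfrak z$, where $\mathfrak z=\mathfrak n\cap\theta\mathfrak n$. Hence $Q=L\ltimes R$, where $L=\prod_iO(V_{ii})\times\prod_{i<j}GL(V_{ij})$, and $R$ is unipotent and maps onto the subgroup of $M$ with Lie algebra $\mathfrak u$. So taking $R$-coinvariants gives the Jacquet modules in the statement.

It remains to find the twist. For an $L$-module $\mathfrak v$ let $\delta_{\mathfrak v}$ be the absolute value of its determinant. The $L$-module $\mathfrak n/(\theta\mathfrak u\oplus\mathfrak z)$ is self-dual. Thus $\delta_P=\delta_{\mathfrak u}\delta_{\mathfrak z}$ and $\delta_Q=\delta_{\mathfrak u}\delta_{\mathfrak z^\theta}$ on $L$, and the normalized Jacquet module is twisted by
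$$\delta_{\mathfrak u}^{1/2}\delta_P^{1/2}\delta_Q^{-1}=(\delta_{\mathfrak z^{-\theta}}/\delta_{\mathfrak z^\theta})^{1/2}.$$
Only the $\theta$-stable summands $\Hom(V_{ji},V_{ij})=S^2V_{ij}\oplus\Lambda^2V_{ij}$, $i<j$, affect this ratio, and $\theta$ fixes $\Lambda^2V_{ij}$. So the twist is $\nu$ on each $GL(V_{ij})$. This group acts on $V_{ji}$ by the inverse transpose. The theorem of Gelfand and Kazhdan and the K\"unneth formula now give \eqref{Piece}.
\end{proof}

The ordering argument in part (iii) below is taken from \cite[\S6]{FLO}.

\begin{corollary}\label{IndCor}$ $\\
(i) If $\pi$ is irreducible and its cuspidal support has $k$ elements, counted with multiplicity, then $H_i(O(V),\pi)$ is finite dimensional and vanishes for $i>k/2$.\\
(ii) The map $\ep:\mathcal R\to\Q[\mathcal Q]$ is a ring homomorphism.\\
(iii) If $\pi_1\times\dots\times\pi_s$ is a standard module or the middle term of \eqref{Hook}, then
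$$H_*(O(V),\pi_1\times\dots\times\pi_s)=\bigoplus_{[W_1]\cdots[W_s]=[V]}\ \bigotimes_iH_*(O(W_i),\pi_i).$$
\end{corollary}
\begin{proof}
(i) A cuspidal representation is projective over $\ker\nu$, and hence over its closed subgroup $O(V)$. So it has no higher homology. Its coinvariants are finite dimensional, since multiplicities of symmetric pairs are finite \cite{Del}. By Lemma \ref{Geom} and Proposition \ref{GLExt}, both assertions therefore hold for any product of $k$ cuspidal representations.

The representation $\pi$ is a quotient of such a product. This gives finiteness, for all $\pi$ at once, by induction on $i$. It also embeds in such a product. This gives the vanishing by descending induction on $i$.

(ii) The open orbits contribute a subrepresentation whose homology is the right-hand side of (iii). For the other orbits, \eqref{Piece} has Euler characteristic zero by Proposition \ref{GLExt}.

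(iii) We have to show that \eqref{Piece} vanishes for every non-open orbit. Choose $i<j$ with $n_{ij}\ne0$, and with $j$ maximal for this $i$. If \eqref{Piece} is non-zero then $\nu\tau_{ij}$ and $\tau_{ji}$ have the same cuspidal support. For the middle term of \eqref{Hook} this is impossible, since all the exponents in the first factor exceed those in the second. For a standard module, the support of $\tau_{ij}$ contains the top of $\pi_i$. Then the top of $\pi_j$ has a larger exponent than that of $\pi_i$, a contradiction.
\end{proof}

\subsection{Discrete series}
\begin{theorem}\label{Vanish}
For every cuspidal $\rho$ and every $i>0$ we have $H_i(O(V),\St_k(\rho))=0$.
\end{theorem}
\begin{proof}
We use induction on $k$. By the induction hypothesis and Corollary \ref{IndCor}(i),(iii), the middle term of \eqref{Hook} has no homology in degrees greater than $j/2$. Since $i+j-1>j/2$, the boundary map
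$$H_{i+j}(O(V),L_j)\to H_{i+j-1}(O(V),L_{j-1})$$
is onto for $1\le j\le k-1$. So $H_i(O(V),L_0)$ is a quotient of $H_{i+k-1}(O(V),L_{k-1})$. The latter vanishes by Corollary \ref{IndCor}(i).
\end{proof}

\begin{proposition}\label{Chars}
Let $\rho$ be a character of $F^\times$. Then
$$1+\sum_{k\ge1}m(\St_k(\rho))t^k=\begin{cases}\big(\sum_V[V](-t)^{\dim V}\big)^{-1}&\text{if }\rho(-1)=1,\\ (1-[\HH]t^2)^{-1}&\text{if }\rho(-1)=-1.\end{cases}$$
In both cases $m(\St_k(\rho))\le\bd^k$.
\end{proposition}
\begin{proof}
By \eqref{Hook}, Corollary \ref{IndCor}(ii) and Theorem \ref{Vanish}, the left-hand side is inverse to $1+\sum_j\ep(Z_j(\rho))(-t)^j$. The group $O(V)$ acts on $Z_j(\rho)$ by $\rho\circ\det$. The trivial representation of $SO(V)$ has no higher homology unless $V=\HH$, see \cite[Chapter X]{BW}. For $V=\HH$ there is in addition a one-dimensional $H_1$, on which $O(V)$ acts by $\det$. This proves the formulas, and the inequality in the second case.

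In the first case the $Z_j(\rho)$, and hence the middle terms of \eqref{Hook}, have no higher homology. By descending induction the same holds for all $L_j$. The sequence with $j=1$ now gives $m(\St_k(\rho))\le m(\St_{k-1}(\rho))\,\bd$.
\end{proof}

\section{Simple types and symmetric forms}\label{SecTypes}
From now on $p\ne2$. We fix a cuspidal representation $\rho$ of $G_d$ and an integer $k\ge1$.

\subsection{Preliminaries and notation for simple types}\label{Types}$ $\\
Let $E$ be as in Notation \ref{FieldK}, with uniformizer $\varpi$ and residue field $\FF=\FF_q$. Let $r=d/[E:F]$. Denote
$$Y=E^{rk},\quad\Lambda=\cO_E^{rk},\quad G=GL_F(Y)\cong G_{dk},\quad G_E=GL_E(Y),\quad C=GL_{rk}(\cO_E),\quad\mathsf G=GL_{rk}(\FF).$$
Let $C^1$ be the kernel of $C\to\mathsf G$. Let $\mathfrak a$ be the hereditary $\cO_F$-order of the lattice chain $\varpi^i\Lambda$, and let $\mathfrak p$ be its radical. Let $\mathsf P\subset\mathsf G$ be the upper triangular parabolic subgroup with $k$ blocks of size $r$. Let $S_k\subset C$ be the group of block permutations, and define
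$$\Pi(v_1,\dots,v_k)=(\varpi^{-1}v_k,v_1,\dots,v_{k-1}),\qquad v_i\in E^r.$$

Bushnell and Kutzko \cite{BK} attach to these data open subgroups $H^1\subset J^1\subset1+\mathfrak p$, the group $J=CJ^1$ with $J/J^1=\mathsf G$, and a simple character $\vartheta$ of $H^1$. All of them are normalized by $E^\times J$. In depth zero, $H^1=J^1=C^1$ and $\vartheta=1$. We use the following results.

\begin{enumerate}
\item[(T1)] The pairing $\vartheta([a,b])$ is a symplectic form on the $\FF_p$-space $J^1/H^1$. There is a unique irreducible representation $\eta$ of $J^1$ containing $\vartheta$, and $\dim\eta=[J^1:H^1]^{1/2}$. For $g\in G$, the intertwining space $\Hom_{J^1\cap g^{-1}J^1g}(\eta,\eta^g)$ has dimension $1$ if $g\in J^1G_EJ^1$, and is zero otherwise \cite[3.4.1, 5.1.1, 5.1.8]{BK}.
\item[(T2)] For $g\in G_E$ we have $J^1gJ^1\cap G_E=C^1gC^1$ \cite[1.6.1]{BK}.
\item[(T3)] The representation $\eta$ has an extension $\kappa$ to $J$ that is intertwined by all of $G_E$. The extensions with this property are the twists $\kappa\otimes(\mu\circ\det)$, where $\mu$ is a character of $\FF^\times$ \cite[5.2.2]{BK}.
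\item[(T4)] Fix such a $\kappa$ and let $J'\subset J$ be the preimage of $\mathsf P$. There is a cuspidal representation $\sigma$ of $GL_r(\FF)$ such that $\lambda=\kappa|_{J'}\otimes\sigma^{\otimes k}$ is a type for the Bernstein block of $\rho\times\dots\times\rho$. Thus $\Hom_{J'}(\lambda,\cdot)$ is an equivalence between this block and the modules over the Hecke algebra $\cH$ of $\lambda$. The algebra $\cH$ is the affine Hecke algebra of $GL_k$ with parameter $q^r$. Its basis element $T_w$, for $w\in\langle S_k,\Pi\rangle$, is supported on $J'wJ'$ \cite[\S\S5.5, 5.6, 8.4]{BK}.
\item[(T5)] Let $\cH_0\subset\cH$ be the subalgebra supported on $J$. It is the Hecke algebra of $S_k$, and also that of $(\mathsf G,\mathsf P,\sigma^{\otimes k})$. The $\cH_0$-module attached to $\St_{k_1}(\rho)\times\dots\times\St_{k_s}(\rho)$ is induced from the sign character of the parabolic subalgebra of type $(k_1,\dots,k_s)$ \cite[\S\S7.6, 7.7]{BK}, \cite{SZ}.
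\end{enumerate}

\subsection{Transposition}$ $\\
This subsection and the next follow the approach of \cite{Sec} and \cite{Zou}, where closely related statements are proved. The fixed point argument for strata comes from \cite{Ste}. We give complete proofs in the form that we need.

\begin{lemma}\label{Odd}
Let $A$ be a pro-$p$ group and $\theta$ a continuous automorphism of $A$ with $\theta^2=1$.\\
(i) Suppose that $A$ acts continuously and transitively on a compact Hausdorff space with a compatible continuous involution. Then the involution has fixed points, and they form one $A^\theta$-orbit.\\
(ii) Let $\xi$ be an irreducible representation of $A$ and let $\xi^*:=\widetilde\xi\circ\theta$. Then $\dim\xi^{A^\theta}$ equals $1$ if $\xi^*\cong\xi$, and $0$ otherwise.
\end{lemma}
\begin{proof}
By compactness we may assume that $A$ is finite. Then (i) is Glauberman's lemma on coprime actions.

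(ii) The coset $aA^\theta$ contains the square root of $a\theta(a)^{-1}$, which is inverted by $\theta$. So the anti-involution $a\mapsto\theta(a)^{-1}$ preserves all double cosets of $A^\theta$. By Gelfand's argument the dimension is at most $1$. If it is $1$ then $\xi$ and $\xi^*$ have the same spherical function, so $\xi^*\cong\xi$. Conversely, if $\xi^*\cong\xi$ then $\xi|_{A^\theta}$ is self-dual of odd dimension. It contains the trivial representation, because a group of odd order has no other self-dual irreducible representation.
\end{proof}

\begin{notation}
Let $X$ be the set of non-degenerate symmetric $F$-bilinear forms on $Y$, with the right action $(xg)(v,v')=x(gv,gv')$. Let $X_E$ be the corresponding set of $E$-bilinear forms. Choose $\ell_E:E\to F$ for which the lattice $\cO_E$ is self-dual, and embed $X_E$ into $X$ by $y\mapsto\ell_E\circ y$. We call $y\in X_E$ \textbf{modular} if $\varpi^{-i}y$ is unimodular on $\Lambda$ for some $i$.

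Let $y_0\in X_E$ be the standard form. Let $g\mapsto{}^tg$ be the adjoint on $\operatorname{End}_F(Y)$ with respect to $\ell_E\circ y_0$, and let $\theta(g)={}^tg^{-1}$.
\end{notation}
This adjoint preserves $\mathfrak a$, fixes $E$ pointwise, and is the usual transposition on $G_E$.

\begin{lemma}\label{Transp}
The involution $\theta$ preserves $H^1$, $J^1$ and $J$. Moreover, $\vartheta\circ\theta=\vartheta^{-1}$ and $\widetilde\kappa\circ\theta\cong\kappa$.
\end{lemma}
\begin{proof}
In positive depth, the groups and the character $\vartheta$ are described in \cite[\S\S3.1, 3.2]{BK} by means of a sequence $\beta=\gamma_0,\gamma_1,\dots$. Here $\gamma_{i+1}$ is any element of a certain coset $\gamma_i+\mathfrak p^{-j}$ that defines a simple stratum at level $j$. We claim that all the $\gamma_i$ can be chosen symmetric.

Suppose that ${}^t\gamma_i=\gamma_i$, and let $\gamma$ be a possible choice of $\gamma_{i+1}$. Let $S$ be the set of $\mathfrak a^\times$-conjugates of $\gamma$ in the coset. All of them are possible choices. Two embeddings of a field whose images normalize $\mathfrak a$ are $\mathfrak a^\times$-conjugate \cite[Lemma 1.6]{BH}. Hence $S$ is stable under transposition. If $a\in\mathfrak a^\times$ and $a\gamma a^{-1}\in S$, then $a$ intertwines the stratum of $\gamma$, so $a\in(1+\mathfrak p)Z_G(\gamma)$ by \cite[1.5.8]{BK}. Thus the stabilizer of the coset in $1+\mathfrak p$ is transitive on $S$. Lemma \ref{Odd}(i) gives a symmetric element of $S$, which proves the claim.

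The groups $H^1$ and $J^1$ are generated by subgroups of the form $1+\mathfrak p^j$ and $(1+\mathfrak p^j)\cap Z_G(\gamma_i)$. These are stable under transposition. On each of the subgroups that generate $H^1$, the character $\vartheta$ is the product of a character of the determinant over $F[\gamma_i]$ (possibly trivial) and a character $a\mapsto\psi(\tr(c(a-1)))$. Here $\psi$ is an additive character and $c$ is $\beta-\gamma_i$ or $\beta$. Both factors are invariant under transposition, and hence so is $\vartheta$.

It follows that $\widetilde\kappa\circ\theta$ extends $\eta$ and is intertwined by $G_E$. By (T3) it equals $\kappa\otimes(\mu\circ\det)$. Comparing determinants on the symmetric matrices $\operatorname{diag}(c,1,\dots,1)$ gives $\mu^{\dim\kappa}=1$. Since $\dim\kappa$ is a power of $p$, we get $\mu=1$.
\end{proof}

\subsection{Restriction to orthogonal groups}
\begin{proposition}\label{Lines}
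Let $x\in X$ and $y\in X_E$.\\
(i) We have $yJ^1\cap X_E=yC^1$. Consequently $J_y=C_yJ^1_y$.\\
(ii) The space $\eta^{J^1_x}$ has dimension $1$ if $x\in X_EJ^1$, and is zero otherwise.\\
(iii) The character $\eps_y$ by which $C_y$ acts on the line $\kappa^{J^1_y}$ satisfies $\eps_y^2=1$.\\
(iv) One can choose $\kappa$ so that $\eps_y=1$ for all modular $y$.
\end{proposition}
\begin{proof}
Write $x(v,v')=\ell_E(y_0(v,gv'))$. This identifies $X$ with the symmetric elements of $G$, and $X_E$ with those of $G_E$. The action of $a\in G$ becomes $g\mapsto{}^taga$.

(i) Apply Lemma \ref{Odd}(i) to the action of $J^1\times J^1$ on $J^1gJ^1$. It shows that the symmetric elements of this double coset form one $J^1$-orbit. If the double coset meets $G_E$ then, by (T2), the intersection is a transpose-stable double coset of $C^1$. By the same lemma it contains symmetric elements, and they form one $C^1$-orbit. This proves (i). It also shows that $x\in X_EJ^1$ if and only if $g\in J^1G_EJ^1$.

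(ii) The group $G_x$ is the fixed group of the involution $\theta_x(a)=\theta(gag^{-1})$. This involution preserves $A:=J^1\cap g^{-1}J^1g$, and its fixed subgroup in $A$ is $J^1_x$. Write $\eta|_A=\bigoplus n_\xi\xi$, and define $\xi^*$ using $\theta_x$. By Lemma \ref{Transp}, the intertwining space in (T1) is the space of bilinear forms $B$ with
\begin{equation}\label{Bil}
B(\kappa(a)v,\kappa(\theta_xa)v')=B(v,v')\quad\text{for }a\in A.
\end{equation}
Its dimension is $\sum n_\xi n_{\xi^*}$. If this is $0$, no constituent satisfies $\xi^*\cong\xi$. If it is $1$, exactly one does, and it has multiplicity one. Now apply Lemma \ref{Odd}(ii).

(iii) Take $x=y$. The form $B$ is non-degenerate on the constituent just found. Hence $B(v,v)\ne0$ for a non-zero $J^1_y$-fixed vector $v$. Since $g\in G_E$ intertwines $\kappa$ and $B$ is unique up to a scalar, \eqref{Bil} holds for all $a\in J\cap g^{-1}Jg$. For $a\in C_y$ and $v'=v$ it gives $\eps_y(a)^2=1$.

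(iv) Let $y$ be modular. Then $g\in E^\times C$, so $\theta_y$ preserves $H^1$ and $J^1$ and inverts $\vartheta$. The two eigenspaces of $\theta_y$ on $J^1/H^1$ are therefore Lagrangian. The fixed one is the image of $J^1_y$. By (T1), the space of $\eta$ is the direct sum of the lines $\C\eta(a)v$, where $a\in J^1/H^1J^1_y$.

Let $z\in C_y$ be an involution. It permutes these lines. By Lemma \ref{Odd}(i), every $z$-stable coset has a representative $a$ that commutes with $z$, so $z$ acts on the corresponding line by $\eps_y(z)$. Therefore $\eps_y(z)$ is the sign of $\tr\kappa(z)$.

The character $\eps_y$ factors through the image of $C_y$ in $\mathsf G$. This is a full orthogonal group over $\FF$, so it is generated by reflections. They lift to reflections in $C_y$, all of which are conjugate in $C$ to $\operatorname{diag}(-1,1,\dots,1)$. So either $\eps_y=1$ for all modular $y$, or $\eps_y=\det$ for all of them. In the second case, twist $\kappa$ by $\mu\circ\det$ with $\mu(-1)=-1$.
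\end{proof}

From now on $\kappa$ is chosen as in (iv), and $\sigma$ is the corresponding representation in (T4). Then $\kappa(-1)=1$, so
\begin{equation}\label{Central}
\omega_\sigma(-1)^k=\omega_\rho(-1)^k.
\end{equation}

Let $\cS(X)$ be the space of locally constant compactly supported functions on $X$, with the action $(gf)(x)=f(xg)$. Let $\mathsf O_y$ be the image of $C_y$ in $\mathsf G$. Decomposing $X$ into $J$-orbits, we obtain the following.

\begin{corollary}\label{Decomp}
As a representation of $\mathsf G$,
$$\Hom_{J^1}(\kappa,\cS(X))=\bigoplus_{y\in X_E/C}M_y,\qquad M_y\cong\Ind_{\mathsf O_y}^{\mathsf G}\eps_y.$$
The summand $M_y$ is a direct sum of lines indexed by $y'\in yC/C^1$. The line of $y'$ consists of the elements supported on $y'J^1$.
\end{corollary}

Every $y\in X_E$ has a Jordan splitting, that is, an orthogonal decomposition $\Lambda=\bigoplus\Lambda_i$ such that $\varpi^{-i}y$ is unimodular on $\Lambda_i$. Let $D_j(y)\subset\Lambda/\varpi\Lambda$ be the image of $\bigoplus_{i\ge j}\Lambda_i$. It is also the image of $\{v\in\Lambda:y(v,\Lambda)\subset\varpi^j\cO_E\}$, so it depends only on $yC^1$.

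\begin{lemma}\label{Jordan}
Let $D\subset\Lambda/\varpi\Lambda$ be a subspace of the same dimension as $D_j(y)$, and let $\mathsf Q\subset\mathsf G$ be its stabilizer. Let $M'\subset M_y$ be the sum of the lines with $D_j(y')=D$. Then $M_y=\Ind_{\mathsf Q}^{\mathsf G}M'$, and the unipotent radical of $\mathsf Q$ acts trivially on $M'$.
\end{lemma}
\begin{proof}
The first assertion is clear. Since $\eps_{y'}^2=1$ and $p$ is odd, for the second it is enough to show that $\mathsf O_{y'}$ contains the unipotent radical whenever $D_j(y')=D$. Take a Jordan splitting for $y'$ and a linear map $f:\bigoplus_{i<j}\Lambda_i\to\bigoplus_{i\ge j}\Lambda_i$. Its adjoint $f^*$ is divisible by $\varpi$. The Cayley transform of $f-f^*$ lies in $C_{y'}$ and reduces to $1+2f$ modulo $\varpi$.
\end{proof}

\section{Computation of Euler characteristics}\label{SecEuler}
The goal of this section is the following theorem, stated in terms of Notation \ref{FieldK}.
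\setcounter{lemma}{0}

\begin{theorem}\label{Power}
Suppose that $p\ne2$. Then $\ep(P_k)=\ba h^{(k-1)/2}$ for odd $k$, and $\ep(P_k)=-2h^{k/2}$ for even $k$.
\end{theorem}

\subsection{Graded modules over the Hecke algebra}$ $\\
We identify the classes of $\cH_0$-modules and of $S_k$-modules by moving the parameter $q^r$ to $1$ through positive real values. Let $\mathsf p_k$ be the virtual module that corresponds to the $k$-th power sum. Thus the multiplicity pairing $\langle M,\mathsf p_k\rangle$ is the trace of a $k$-cycle on $M$. By (T5), the virtual $\cH_0$-module attached to $P_k$ is $\mathsf p_k$.

Let $\cH^+\subset\cH$ be the subalgebra generated by $\cH_0$ and $T:=T_\Pi$, graded by $\deg T=1$. In the Bernstein presentation,
$$\cH^+=\C[z_1,\dots,z_k]\otimes\cH_0,\qquad\deg z_i=1.$$
The algebra $\cH$ is obtained from $\cH^+$ by inverting the central element $T^k$.

\begin{lemma}\label{Hilb}
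Let $\cN^+=\bigoplus_{j\in\Q}\cN^+_j$ be a finitely generated graded $\cH^+$-module and let $\cN=\cH\otimes_{\cH^+}\cN^+$. Let $M$ be a virtual finite dimensional $\cH$-module whose restriction to $\cH_0$ is $\mathsf p_k$. Then
$$\sum_i(-1)^i\dim\Ext^i_\cH(\cN,M)=\lim_{u\to1^-}(1-u^k)\sum_j\langle\cN^+_j,\mathsf p_k\rangle u^j.$$
\end{lemma}
\begin{proof}
Since $\cH_0$ is semisimple, $\cN^+$ has a minimal graded projective resolution with terms $\cH^+\otimes_{\cH_0}Q_i$. As vector spaces,
$$Q_i=\Tor_i^{\cH^+}(\cH_0,\cN^+)=\Tor_i^{\C[z_1,\dots,z_k]}(\C,\cN^+).$$
So the $Q_i$ are finite dimensional and vanish for $i>k$. Put $f(u)=\sum_{i,j}(-1)^i\langle(Q_i)_j,\mathsf p_k\rangle u^j$. Inverting $T^k$ gives a projective resolution of $\cN$, so the left-hand side equals $f(1)$.

When the parameter moves to $1$, the graded $\cH_0$-module $\cH^+\otimes_{\cH_0}Q_i$ becomes the $S_k$-module $\C[z_1,\dots,z_k]\otimes Q_i$. The graded trace of a $k$-cycle on the polynomial ring is $(1-u^k)^{-1}$. Hence the expression under the limit equals $f(u)$.
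\end{proof}

\subsection{The module of integral forms}$ $\\
Let $\cN:=\Hom_{J'}(\lambda,\cS(X))$. By Corollary \ref{Decomp}, it is the direct sum of the finite dimensional $\cH_0$-modules
$$\cN_y:=\Hom_{\mathsf P}(\sigma^{\otimes k},M_y),\qquad y\in X_E/C.$$
Let $\cN^+\subset\cN$ consist of the elements supported on forms $x$ with $x(\Lambda,\Lambda)\subset\cO_F$. By the choice of $\ell_E$, it is the sum of the $\cN_y$ with $y(\Lambda,\Lambda)\subset\cO_E$. For such a form $x$, let $\Lambda^x\supset\Lambda$ be the dual lattice and define $\deg x\in\Q$ by $[\Lambda^x:\Lambda]=q^{2r\deg x}$. This defines a grading on $\cN^+$.

\begin{proposition}\label{FinGen}
The space $\cN^+$ is a finitely generated graded $\cH^+$-module, and $\cN=\cH\otimes_{\cH^+}\cN^+$.
\end{proposition}
\begin{proof}
If $f\in\cN$ is supported on a $J'$-stable set $S$, then $T^jf$ is supported on $S\Pi^{-j}J'$ for every $j\in\Z$, by (T4). The lattice $\Pi^{-1}\Lambda$ has index $q^r$ in $\Lambda$. Hence $T$ preserves $\cN^+$ and raises the degree by $1$. Since $\Pi^{-k}=\varpi$ and supports are compact, a large power of $T$ sends any given $f$ into $\cN^+$. It remains to prove finite generation.

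There are only finitely many integral $y\in X_E/C$ with $D_2(y)=0$. So, by induction on the degree, it is enough to show that
$$\cN_y\subset\cH_0T\cN^+\quad\text{if }y\text{ is integral and }D_2(y)\ne0.$$
Apply Lemma \ref{Jordan} with $j=2$. If $r$ does not divide $\dim D_2(y)$ then $\cN_y=0$, by uniqueness of cuspidal support in $\mathsf G$. Otherwise we may take $D$ to be a member of the flag stabilized by $\mathsf P$.

Only the constituents of $M'$ with cuspidal support $\sigma^{\otimes k}$ contribute to $\cN_y$. They are generated by the images of the maps in $\cN':=\Hom_{\mathsf P}(\sigma^{\otimes k},M')$. Therefore $\cN_y=\cH_0\cN'$.

Suppose that $D_2(y')=D$. Since $D$ contains the first member $\varpi\Pi\Lambda/\varpi\Lambda$ of the flag, the lattice $\Pi\Lambda$ is generated by $\Lambda$ and by vectors $\varpi^{-1}v$ with $v\in\Lambda$ and $y'(v,\Lambda)\subset\varpi^2\cO_E$. So $y'$ is integral on $\Pi\Lambda$. The group $J'$ preserves $\Pi\Lambda$, so every $f\in\cN'$ is supported on forms that are integral on $\Pi\Lambda$. Thus $T^{-1}f\in\cN^+$, as required.
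\end{proof}

\subsection{The pair $(GL_{rk},O_{rk})$ over the residue field}$ $\\
Let $\LL=\FF_{q^{rk}}$ and let $\mathsf T$ be the maximal torus of $\mathsf G$ whose group of rational points is $\LL^\times$. The representation $\sigma$ corresponds to a character $\phi$ of $\FF_{q^r}^\times$ with $r$ distinct Galois conjugates, and $\omega_\sigma(-1)=\phi(-1)$. Let $\varphi$ be the composition of $\phi$ with the norm from $\LL$. By Green's description of the characters of $\mathsf G$ (see \cite[Chapter IV]{Mac}), the virtual $\cH_0$-module $\mathsf p_k$ corresponds to the signed Deligne--Lusztig character
$$\mathsf R:=(-1)^{k(r-1)}R_{\mathsf T}(\varphi).$$
Thus $\langle\cN_y,\mathsf p_k\rangle=\langle M_y,\mathsf R\rangle$. Since $\mathsf T$ is elliptic, $\mathsf R$ is orthogonal to all representations parabolically induced from proper Levi subgroups.

We use Lusztig's formula \cite[Theorem 3.3]{Lus}, which in our case reads as follows. Here $\rk$ denotes the split rank over $\FF$.

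\begin{theorem}
Let $b_0$ be a non-degenerate symmetric form on $\FF^{rk}$. For a form $b$ whose involution preserves $\mathsf T$, let $\mathsf Z_b$ be the centralizer of the identity component of the algebraic group $\mathsf T\cap O(b)$. Then
$$\langle\Ind_{O(b_0)}^{\mathsf G}1,R_{\mathsf T}(\varphi)\rangle=\sum_b(-1)^{\rk\mathsf T+\rk\mathsf Z_b}.$$
The sum is over the $\LL^\times$-orbits of such forms $b\cong b_0$ for which
$$\varphi(c)=(-1)^{\rk\mathsf Z_b+\rk Z_{\mathsf Z_b}(c)}\quad\text{for all }c\in\LL^\times\cap O(b).$$
\end{theorem}

\begin{corollary}\label{Finite}
For odd $k$, the number $\langle\Ind_{O(b_0)}^{\mathsf G}1,\mathsf R\rangle$ equals $1$ if $\omega_\rho(-1)=1$, and $0$ otherwise. For even $k$, it equals $-1$ if $b_0$ is hyperbolic, and $0$ otherwise.
\end{corollary}
\begin{proof}
Identify $\FF^{rk}$ with $\LL$. The adjoint of $b$ restricts to an automorphism of $\LL$ of order at most $2$.

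Case 1. The automorphism is trivial.\\
Then $b(v,v')=\tr(cvv')$ with $c\in\LL^\times$. There are two orbits, and they have different determinants, so there is one in each isometry class. We have $\mathsf Z_b=\mathsf G$ and $\LL^\times\cap O(b)=\{\pm1\}$. The condition on $\varphi$ is $\phi(-1)^k=1$. By \eqref{Central} this means that $\omega_\rho(-1)^k=1$. When it holds, the contribution to the pairing with $\mathsf R$ is $(-1)^{k(r-1)+1+rk}=(-1)^{k-1}$.

Case 2. The automorphism $v\mapsto\bar v$ has order $2$.\\
Then $rk$ is even and there is a single orbit, that of $b(v,v')=\tr(v\overline{v'})$. This form is the transfer of an anisotropic plane. Its discriminant is the norm of a non-square, so it is not hyperbolic. We have $\mathsf Z_b=\mathsf T$, and the condition is that $\varphi$ be trivial on the elements $c/\bar c$. This means that $\phi^{q^{rk/2}}=\phi$, that is, $k$ is even. When it holds, the contribution is $1$.

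Adding the two contributions gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{Power}}$ $\\
Let $V$ be a quadratic space of dimension $dk$ and let $X_V\subset X$ be the corresponding $G$-orbit. For irreducible $\pi$, Shapiro's lemma gives
$$\Ext^i_G(\cS(X_V),\pi)=H_i(O(V),\widetilde\pi)^*.$$
Moreover, $\widetilde\pi|_{O(V)}\cong\pi|_{O(V)}$ by the theorem of Gelfand and Kazhdan. By (T4), the coefficient of $[V]$ in $\ep(P_k)$ is therefore the Euler characteristic in Lemma \ref{Hilb}, taken for the direct summand of $\cN$ supported on $X_V$. The lemma applies by Proposition \ref{FinGen}, and we get
$$\ep(P_k)=\lim_{u\to1^-}(1-u^k)\sum_{y\in X_E/C\ \text{integral}}\langle M_y,\mathsf R\rangle\,u^{\deg y}\,[\ell_E\circ y].$$

If $y$ is not modular then some $D_j(y)$ is a proper non-zero subspace, so $\langle M_y,\mathsf R\rangle=0$ by Lemma \ref{Jordan}. The modular integral orbits are those of the forms $\varpi^iy$, where $i\ge0$ and $y$ is one of the two unimodular forms. Their degree is $ik/2$. By Proposition \ref{Lines}(iv), $M_{\varpi^iy}=\Ind_{O(\bar y)}^{\mathsf G}1$, where $\bar y$ is the reduction of $y$. The class of $\ell_E\circ\varpi^iy$ depends only on the parity of $i$. Summing the geometric series we obtain
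$$\ep(P_k)=\sum_{y\ \text{unimodular}}\langle\Ind_{O(\bar y)}^{\mathsf G}1,\mathsf R\rangle\,\big([\ell_E\circ y]+[\ell_E\circ\varpi y]\big).$$

Now apply Corollary \ref{Finite}. For even $k$ only the hyperbolic form contributes, and the sum is $-2h^{k/2}$. For odd $k$ the sum is zero if $\omega_\rho(-1)=-1$.

Finally, let $k$ be odd and $\omega_\rho(-1)=1$. Both forms $y$ contribute with coefficient $1$. They are obtained by adding a hyperbolic space of dimension $r(k-1)$ to the two unimodular forms of rank $r$ over $E$. Since $K/E$ is unramified of degree $r$, the latter are the forms $(\tr_{K/E})_*\langle c\rangle$, where $c$ runs over the two square classes of units of $K$. Multiplying $c$ by $\varpi$ gives the other two square classes. Taking $\ell=\ell_E\circ\tr_{K/E}$, we see that the sum is $\ba h^{(k-1)/2}$.\qed

\begin{thebibliography}{FLO}

\bibitem[AG1]{AG1} A. Aizenbud, D. Gourevitch, \emph{Some regular symmetric pairs}, Trans. Amer. Math. Soc. \textbf{362} (2010). arXiv:0805.2504.

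\bibitem[AG2]{AG2} A. Aizenbud, D. Gourevitch, \emph{Vanishing of certain equivariant distributions on spherical spaces}, arXiv:1311.6111.

\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, J. Number Theory \textbf{230} (2022).

\bibitem[BD]{BD} P. Blanc, P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BH]{BH} C. Bushnell, G. Henniart, \emph{Local tame lifting for $GL(N)$ I: simple characters}, Publ. Math. IH\'ES \textbf{83} (1996).

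\bibitem[BK]{BK} C. Bushnell, P. Kutzko, \emph{The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Studies \textbf{129}, Princeton, 1993.

\bibitem[Car]{Car} S. Carmeli, \emph{On the stability and Gelfand property of symmetric pairs}, arXiv:1511.01381.

\bibitem[Dag]{Dag} S. Dagan, \emph{Bound on multiplicities of symmetric pairs over $p$-adic fields}, arXiv:2508.19738.

\bibitem[Del]{Del} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[FLO]{FLO} B. Feigon, E. Lapid, O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[FK]{FK} Y. Flicker, D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES \textbf{64} (1986).

\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one and van Dijk's conjecture for connected complex symmetric spaces}, arXiv:2610.14540.

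\bibitem[Hak]{Hak} J. Hakim, \emph{Tame supercuspidal representations of $GL_n$ distinguished by orthogonal involutions}, Represent. Theory \textbf{17} (2013).

\bibitem[HL]{HL} J. Hakim, J. Lansky, \emph{Distinguished tame supercuspidal representations and odd orthogonal periods}, Represent. Theory \textbf{16} (2012).

\bibitem[Jac]{Jac} H. Jacquet, \emph{Repr\'esentations distingu\'ees pour le groupe orthogonal}, C. R. Acad. Sci. Paris S\'er. I \textbf{312} (1991).

\bibitem[LXY]{LXY} Y. Li, J. Xiao, J. Yu, \emph{Regularity and the Gelfand property for complex symmetric pairs}, arXiv:2608.18928.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Symmetric spaces over a finite field}, in: The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Off]{Off} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017).

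\bibitem[Pra]{Pra} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem[SZ]{SZ} P. Schneider, E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. \textbf{517} (1999).

\bibitem[Sec]{Sec} V. S\'echerre, \emph{Supercuspidal representations of $GL_n(F)$ distinguished by a Galois involution}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Ste]{Ste} S. Stevens, \emph{Intertwining and supercuspidal types for $p$-adic classical groups}, Proc. London Math. Soc. \textbf{83} (2001).

\bibitem[WZ]{WZ} C. Wang, J. Zou, \emph{Distinction of the Steinberg representation with respect to a symmetric pair}, preprint, 2024.

\bibitem[Zel]{Zel} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).

\bibitem[Zou]{Zou} J. Zou, \emph{Supercuspidal representations of $GL_n(F)$ distinguished by an orthogonal involution}, preprint, 2020.

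\end{thebibliography}

\end{document}
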